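\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,url}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{v^{\mathrm{pool}}}
\newtheorem{Theo}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\title{Efficient pooling for the tail index of tail-dependent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy-tailed samples with a common tail index are usually combined through a weighted mean of their Hill estimators. Daouia, Padoan and Stupfler found the best weights. We show that even these weights lose information under tail dependence, and we determine how much. We correct the pooled estimator with Laguerre polynomial statistics of the same top observations. Under unchanged assumptions, the correction never increases the asymptotic variance and typically reduces it. A second version never increases the asymptotic mean squared error. When the polynomial degree grows, the corrected estimator attains the exact local asymptotic minimax risk over all estimators, for the given effective sample sizes. For exchangeable samples, the efficient variance is the geometric mean of an explicit spectral density, whose arithmetic mean is the variance of the best pooled Hill estimator. The gain can be arbitrarily large, both for many samples with a Gumbel copula and for two samples of unequal length.
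\end{abstract}

\section{Introduction}

An estimate of a tail index rests on the few largest observations of a sample. When several samples share the same index, as may happen for rainfall at neighbouring stations or claims in related portfolios, it is natural to combine them. The established method is to average their \citet{hill} estimators. \citet{dc} and \citet{kfl} chose the weights to minimize the asymptotic variance. The most general result is Theorem~1 of \citet{dps}, hereafter DPS. It allows unequal sample sizes, unequal effective sample sizes and arbitrary pairwise tail dependence, and it gives the weights that minimize the asymptotic variance or the asymptotic mean squared error (AMSE).

That optimality holds only among weighted means of Hill estimators. The later work that we know of goes in other directions: \citet{cz} test the equality of many tail indices, and \citet{my} link unequal indices through random effects. In a related problem, \citet{ae} improve a Hill estimator by using Hill estimators of a tail-dependent variable with a longer record as control variates; see also \citet{aez}. Exact minimax bounds for one sample are due to \citet{drees}. We know of no efficiency bound for the pooling problem.

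We find this bound and an estimator that attains it. Our first result, Theorem~\ref{th:fixed}, improves on Theorem~1 of DPS under the same assumptions and with the same top observations. For positive weights, a quadratic correction already lowers the variance strictly, outside a degenerate family of tail copulae. No sample needs a longer record than the others. Theorems~\ref{th:grow} and~\ref{th:minimax} then show that corrections of growing degree reach a variance $\gamma^2v^*$ that no estimator can improve in the local minimax sense. Theorem~\ref{th:szego} computes $v^*$ for equal sample sizes by solving a prediction problem. We also answer a question that DPS raise for more than three samples.

Several ingredients come from other settings. \citet{psm} observed that efficient marginal estimators can be improved in a bivariate model with parametric margins. Least squares corrections of this kind go back to \citet{brw} and \citet{ps}. Our treatment of incomplete rows follows the projection method of \citet{rrz}, and weighted versions of the Hill estimator were introduced by \citet{cdm}. What is new here is the efficiency theory for pooled tail observations, with random thresholds and no rate for the tail dependence, and its link with Szeg\H{o}'s formula.

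Section~\ref{sec:est} constructs the estimators. Section~\ref{sec:eff} establishes their efficiency and computes the gain in examples. The proofs are in the Appendix. The number of samples is fixed in all our limit theorems, and we do not study finite-sample performance.

\section{Pooling beyond Hill estimators}\label{sec:est}

\subsection{Framework and pooled Hill estimators}

Let $\boldsymbol X_1,\ldots,\boldsymbol X_N$ be independent copies of $\boldsymbol X=(X_1,\ldots,X_m)$. In row $i$ we observe $X_{i,j}$ for $j$ in a nonempty deterministic set $J(i)\subset J_0=\{1,\ldots,m\}$. Let $N_J$ be the number of rows with $J(i)=J$. Sample $j$ has size $n_j=\sum_{J\ni j}N_J$, and $n=\sum_jn_j$. The design of DPS is the case where sample $j$ occupies the first $n_j$ rows. We use the $k_j+1$ largest values of sample $j$ and put $k=\sum_jk_j$.

\medskip\noindent
$(\mathcal D)$ As $n\to\infty$, $N_J/N\to\pi_J$ for each $J$, with $\pi_{J_0}>0$. Also $k_j\to\infty$, $k_j/n_j\to0$ and $k_j/k\to\kappa_j>0$.

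\medskip\noindent
The relative sample fractions $\tau_{j,n}=(k_j/n_j)/(k/N)$ then tend to $\tau_j=\kappa_j/\sum_{J\ni j}\pi_J$. The survival functions $\overline F_j$ of the $X_j$ are continuous, and $U_j$ is the left-continuous inverse of $1/\overline F_j$.

\medskip\noindent
$(\mathcal C_2)$ There are $\gamma>0$, $\rho_j\le0$ and functions $A_j\to0$ of constant sign such that, for $x>0$,
\[
\lim_{t\to\infty}\frac{U_j(tx)/U_j(t)-x^\gamma}{A_j(t)}=x^\gamma\,\frac{x^{\rho_j}-1}{\rho_j},
\qquad \sqrt{k_j}A_j(n_j/k_j)\to\lambda_j\in\mathbb R .
\]
The fraction on the right is $\log x$ if $\rho_j=0$. We use either of two conditions on the dependence.

\medskip\noindent
$\mathcal J(\boldsymbol R)$ For $j\ne l$, $s\PP(\overline F_j(X_j)\le x/s,\ \overline F_l(X_l)\le y/s)$ has a limit $R_{jl}(x,y)$ as $s\to\infty$.

\medskip\noindent
$\mathcal J(\boldsymbol W)$ For $\boldsymbol x\ge0$, $L_s(\boldsymbol x):=s\PP(\overline F_j(X_j)\le x_j/s\text{ for some }j)$ tends to $L(\boldsymbol x)=\E\max_jx_jW_j$, where the $W_j$ are nonnegative random variables with mean one.

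\medskip\noindent
DPS assume the first. The second is the usual multivariate domain of attraction condition, since every limit of $L_s$ has this form \citep[Chapter~6]{hf}. It implies the first, with $R_{jl}(x,y)=\E\min(xW_j,yW_l)$. Under the first, each pair has such a representation.

Put $Z_j=\tau_jW_j$ and $M(\boldsymbol t)=\max_jt_j$. On $S=\{\boldsymbol t\in[-\infty,\infty)^m:M(\boldsymbol t)>0\}$ define the finite measure
\begin{equation}\label{eq:mu}
\mu(\cdot)=\int_{\mathbb R}\PP\big((u+\log Z_j)_{j\le m}\in\cdot\,\big)e^{-u}\,du .
\end{equation}
It is the limiting intensity of the standardized log-excesses. Its $j$th margin has density $\tau_je^{-t}$ on $(0,\infty)$.

Let $\wh\gamma_j=k_j^{-1}\sum_{i=1}^{k_j}\log(X_{n_j-i+1:n_j,j}/X_{n_j-k_j:n_j,j})$ be the Hill estimator of sample $j$. For weights summing to one, Theorem~1 of DPS states, in their design, that
\begin{equation}\label{eq:dps}
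\sqrt k\Big(\sum_j\omega_j\wh\gamma_j-\gamma\Big)\stackrel d\longrightarrow
\mathcal N\Big(\sum_j\frac{\omega_j\lambda_j}{\sqrt{\kappa_j}(1-\rho_j)},\ \gamma^2\boldsymbol\omega^\top\mathbf V\boldsymbol\omega\Big),\quad
\mathbf V_{jl}=\frac{R_{jl}(\tau_j,\tau_l)}{\kappa_j\kappa_l}\sum_{J\ni j,l}\pi_J ,
\end{equation}
with $R_{jj}=\min$. We write $\vp$ for the minimum of $\boldsymbol\omega^\top\mathbf V\boldsymbol\omega$ over such weights.

\subsection{Laguerre corrections}

Let $\langle g,h\rangle=\int_0^\infty g(t)h(t)e^{-t}dt$. The signed Laguerre polynomials
\[
\ell_r(t)=\sum_{i=0}^r\binom ri(-1)^{r-i}\frac{t^i}{i!}
\]
are orthonormal for this product, with $\ell_0=1$ and $\ell_1(t)=t-1$. Write $\ell_r^+(t)=\ell_r(t)\ind\{t>0\}$.

An \emph{array} of degree $q$ is a family $f=(f_J)$ in which $f_J$ is a linear combination of the functions
\[
\psi(\boldsymbol t)=\prod_{j\in B}\ell^+_{r_j}(t_j),\qquad\emptyset\ne B\subset J,\quad 0\le r_j\le q .
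\]
We denote by $|f|$ the Euclidean norm of all its coefficients. The array is \emph{additive} if only singletons $B$ occur. It is \emph{admissible} if, for some polynomials $h_j$,
\begin{equation}\label{eq:adm}
\sum_J\frac{N_J}Nf_J(\boldsymbol t)=\sum_jh_j(t_j)\ind\{t_j>0\},\qquad
\langle h_j,1\rangle=0,\qquad\sum_j\tau_{j,n}\langle h_j,\ell_1\rangle=1 .
\end{equation}
These are linear constraints on the coefficients. Let $\mathcal A_{n,q}$ be the set of admissible arrays of degree $q$. Define $\mathcal A_q$ in the same way with the limits $\pi_J$ and $\tau_j$, and put $\mathcal A=\bigcup_q\mathcal A_q$.

Start from a pooled estimator $\wt\gamma=\sum_j\wh\omega_j\wh\gamma_j$ whose weights sum to one and converge in probability to some $\boldsymbol\omega$. They may be the estimated optimal weights of DPS. Set $\wh T_{i,j}=\wt\gamma^{-1}\log(X_{i,j}/X_{n_j-k_j:n_j,j})$ if $X_{i,j}>X_{n_j-k_j:n_j,j}$, and $\wh T_{i,j}=0$ otherwise. For $f\in\mathcal A_{n,q}$ define
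\[
\wh\gamma(f)=\wt\gamma\Big\{1+\frac1k\sum_{i=1}^Nf_{J(i)}(\wh{\boldsymbol T}_i)\Big\}.
\]
The centering in \eqref{eq:adm} removes the first-order effect of the random thresholds, and the normalization removes that of $\wt\gamma$. The asymptotic variance and bias will be $\gamma^2v(f)$ and $\beta(f)$, where
\[
v(f)=\sum_J\pi_J\int f_J^2\,d\mu,\qquad
\beta(f)=\sum_j\frac{\tau_j\lambda_j}{\sqrt{\kappa_j}}\sum_{r\ge1}\langle h_j,\ell_r\rangle\frac{\rho_j^{r-1}}{(1-\rho_j)^r}.
\]
Pooled Hill estimators belong to this family. The array $f^{\boldsymbol\omega}_J=\sum_{j\in J}(k\omega_j/k_j)\ell_1^+(t_j)$ gives $\wh\gamma(f^{\boldsymbol\omega})=\sum_j\omega_j\wh\gamma_j$ exactly. For its limit, also written $f^{\boldsymbol\omega}$, the two formulas reduce to \eqref{eq:dps} by Lemma~\ref{lem:toep}. Put
\[
v^*=\inf\{v(f):f\in\mathcal A\},\qquad v^{\mathrm{add}}=\inf\{v(f):f\in\mathcal A\text{ additive}\}.
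\]
Then $v^*\le v^{\mathrm{add}}\le\vp$. The value $v^{\mathrm{add}}$ depends on the pairwise tail copulae only, and it equals $v^*$ when the sample sizes are equal.

\subsection{Optimal choice of the correction}

Let $\wh v(f)=k^{-1}\sum_if_{J(i)}(\wh{\boldsymbol T}_i)^2$. Choose $\iota=0$ to target the variance, or $\iota=1$ to target the AMSE. In the latter case we assume that consistent estimators of the $\lambda_j$ and $\rho_j$ are available, as in Corollary~1 of DPS, and let $\wh\beta$ be the plug-in version of $\beta$. For $\delta>0$, select
\begin{equation}\label{eq:fhat}
\wh f=\mathop{\rm argmin}_{f\in\mathcal A_{n,q}}\ \wh v(f)+\iota\,\wh\beta(f)^2/\wt\gamma^2+\delta\,|f-f^{\wh{\boldsymbol\omega}}|^2 .
\end{equation}
This is a ridge regression under linear constraints. Write $\mathcal E_\iota(f)=\gamma^2v(f)+\iota\beta(f)^2$, and let $f_{q,\delta}$ minimize $\mathcal E_\iota(f)+\gamma^2\delta|f-f^{\boldsymbol\omega}|^2$ over $\mathcal A_q$.

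\begin{Theo}\label{th:fixed}
Assume $(\mathcal D)$, $(\mathcal C_2)$ and $\mathcal J(\boldsymbol W)$. Fix $q\ge1$ and $\delta>0$. Then $\wh v(\wh f)\to v(f_{q,\delta})$ in probability and
\[
\sqrt k\,(\wh\gamma(\wh f)-\gamma)\stackrel d\longrightarrow\mathcal N\big(\beta(f_{q,\delta}),\gamma^2v(f_{q,\delta})\big).
\]
Moreover:
\begin{enumerate}
\item[(i)] $\mathcal E_\iota(f_{q,\delta})\le\mathcal E_\iota(f^{\boldsymbol\omega})$, with equality only if $f^{\boldsymbol\omega}$ minimizes $\mathcal E_\iota$ over $\mathcal A_q$.
\item[(ii)] For $\iota=0$ and $q\ge2$, the inequality is strict whenever
\[
\Omega:=\sum_{j<l}\frac{\omega_j\omega_l}{\kappa_j\kappa_l}\,\E\Big[\min(Z_j,Z_l)\Big|\log\frac{Z_j}{Z_l}\Big|\,;\ Z_jZ_l>0\Big]\ne0 .
\]
If the weights are positive, this holds unless every $R_{jl}(\tau_jx,\tau_ly)$ is a multiple of $\min(x,y)$.
\item[(iii)] As $q\to\infty$ and $\delta\to0$, $\mathcal E_\iota(f_{q,\delta})\to\inf_{\mathcal A}\mathcal E_\iota$. For $\iota=0$ this limit is $\gamma^2v^*$.
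\end{enumerate}
Under $\mathcal J(\boldsymbol R)$ alone, all of this holds with additive arrays, and with $v^{\mathrm{add}}$ in place of $v^*$.
\end{Theo}

Starting from the variance-optimal or the AMSE-optimal weights, we thus improve on the corresponding conclusion of Theorem~1 of DPS, under its own hypotheses.

\begin{Rmk}[Bias and inference]
The choice $\iota=0$ lowers the variance but may change the bias. Given consistent estimators of the $\lambda_j$ and $\rho_j$, subtracting $\wh\beta(\wh f)/\sqrt k$ centers the limit and leaves its variance unchanged. The asymptotic standard error is estimated by $\wt\gamma\{\wh v(\wh f)/k\}^{1/2}$.
\end{Rmk}

A single explicit estimator reaches $v^*$. Choose $q_n\to\infty$ with $q_n=o(\log k)$, for example $q_n=\lceil\log\log k\rceil$. Let $\wh\gamma^*=\wh\gamma(\wh f)$ be computed with $\iota=0$, $\wh\omega_j=k_j/k$, $q=q_n$ and $\delta=1/q_n$.

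\begin{Theo}\label{th:grow}
Assume $(\mathcal D)$, $(\mathcal C_2)$ and $\mathcal J(\boldsymbol W)$, and that $\sqrt kA_j(n_j/k_j)=O(k^{-c})$ for all $j$ and some $c>0$. There is a deterministic sequence $v_n^*$ with $\limsup v_n^*\le v^*$ such that $\wh v(\wh f)-v_n^*\to0$ in probability, and the L\'evy distance between the law of $\sqrt k(\wh\gamma^*-\gamma)$ and $\mathcal N(0,\gamma^2v_n^*)$ tends to zero. Under $\mathcal J(\boldsymbol R)$ alone, this holds with additive arrays and $v^{\mathrm{add}}$.
\end{Theo}

No rate of convergence is required of the tail dependence, and no covariance matrix needs to be invertible.

\subsection{Extreme quantile estimation}

The gain carries over to the \citet{weissman} extrapolation $\wh q_j=(k_j/(n_jp))^{\wh\gamma}X_{n_j-k_j:n_j,j}$, where $\wh\gamma$ is either of our estimators.

\begin{Coro}\label{co:q}
Under the conditions of Theorem~\ref{th:fixed} or~\ref{th:grow}, let $\rho_j<0$. If $k/(np)\to\infty$ and $\log(k/(np))=o(\sqrt k)$, then
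\[
\frac{\sqrt k}{\log(k_j/(n_jp))}\Big(\frac{\wh q_j}{U_j(1/p)}-1\Big)=\sqrt k(\wh\gamma-\gamma)+o_\PP(1).
\]
\end{Coro}

\section{The efficiency bound}\label{sec:eff}

\subsection{Minimax optimality}

Fix $\gamma_0>0$, a vector $\boldsymbol W$ and a design satisfying $(\mathcal D)$. For small $\varepsilon>0$, let $\mathcal P_n(\varepsilon)$ be the set of laws $P$ of $\boldsymbol X$ with continuous margins that satisfy the following.
\begin{enumerate}
\item[(a)] For some $\gamma(P)\in[\gamma_0-\varepsilon,\gamma_0+\varepsilon]$ and some $C_j>0$, $U_j(t)=C_jt^{\gamma(P)}$ for all $j$ and all $t\ge(1-k^{-1/4})n_j/k_j$.
\item[(b)] $L_s$ has a limit as $s\to\infty$, and $|L_s(\boldsymbol x)-L(\boldsymbol x)|\le\varepsilon$ for all $s\ge N/k$ and $\boldsymbol x\in\prod_j[0,\tau_j]$.
\end{enumerate}
Thus the margins are exactly Pareto above the working thresholds, and the tail dependence is close to that of $\boldsymbol W$.

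\begin{Theo}\label{th:minimax}
Let $\Psi\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$, and let $\mathsf N$ be standard normal. For every small $\varepsilon>0$,
\[
\liminf_{n\to\infty}\ \inf_{\Gamma_n}\ \sup_{P\in\mathcal P_n(\varepsilon)}\E_P\Psi\big(\sqrt k(\Gamma_n-\gamma(P))\big)\ \ge\ \E\Psi\big(\gamma_0\sqrt{v^*}\,\mathsf N\big),
\]
where the infimum is over all estimators based on the observed data. Conversely,
\[
\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \sup_{P\in\mathcal P_n(\varepsilon)}\E_P\Psi\big(\sqrt k(\wh\gamma^*-\gamma(P))\big)\ =\ \E\Psi\big(\gamma_0\sqrt{v^*}\,\mathsf N\big).
\]
\end{Theo}

\begin{Rmk}[Scope of the bound]
As in DPS, optimality refers to given $k_j$ and to a model with no prescribed rate for the tail dependence. The theorem does not address the choice of the $k_j$, or parametric models for the copula. Exact Pareto tails are the boundary case $A_j=0$ of $(\mathcal C_2)$. Adding $1/N$ to each coordinate of the laws used in the proof gives $\rho_j=-\gamma$ and $\lambda_j=0$, without changing the statistical experiment.
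\end{Rmk}

\subsection{A closed form for equal sample sizes}

For $\xi\in\mathbb R$, put
\[
\Phi_{jl}(\xi)=\E\big[Z_j^{1/2+i\xi}Z_l^{1/2-i\xi}\big],\qquad z(\xi)=\frac{1/2-i\xi}{1/2+i\xi},\qquad Q(d\xi)=\frac{2\,d\xi}{\pi(1+4\xi^2)},
\]
with powers of zero equal to zero. Under the Cauchy law $Q$, $z$ is uniform on the unit circle. Let $(\boldsymbol Y_r)_{r\in\mathbb Z}$ be a centered stationary Gaussian sequence in $\mathbb R^m$ with $\E Y_{r,j}Y_{r',l}=\int z^{r-r'}\Phi_{jl}\,dQ$. Let $\boldsymbol\Sigma$ be the covariance matrix of the error of the best linear prediction of $\boldsymbol Y_1$ from $\boldsymbol Y_2,\boldsymbol Y_3,\ldots$

\begin{Theo}\label{th:szego}
\begin{enumerate}
\item[(i)] In every design, $v^*\ge1/L(\boldsymbol\tau)$. Under tail independence, $v^*=\vp=1$.
\item[(ii)] If $\pi_{J_0}=1$, then
\[
\vp=\min_{\boldsymbol\kappa^\top\boldsymbol x=1}\boldsymbol x^\top\mathrm{Cov}(\boldsymbol Y_1)\,\boldsymbol x,\qquad
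v^*=v^{\mathrm{add}}=\min_{\boldsymbol\kappa^\top\boldsymbol x=1}\boldsymbol x^\top\boldsymbol\Sigma\,\boldsymbol x\ \ge1 .
\]
\item[(iii)] If in addition $\kappa_j=1/m$ for all $j$ and the $R_{jl}$, $j\ne l$, all coincide, then with $\phi(\xi)=\E[W_1^{1/2+i\xi}W_2^{1/2-i\xi}]$,
\[
\vp=\int\{1+(m-1)\phi\}\,dQ,\qquad v^*=\exp\int\log\{1+(m-1)\phi\}\,dQ .
\]
\end{enumerate}
\end{Theo}

The marginal Hill estimators correspond to $\boldsymbol Y_1$, and the statistics of degree $r$ to $\boldsymbol Y_r$. Weighted pooling ignores the part of $\boldsymbol Y_1$ that the higher degrees predict.

\begin{Rmk}[Comparison with independent data]
Remark~2 of DPS (2021 version) notes that pooling $m\le3$ Hill estimators with equal $k_j$ cannot beat the variance $\gamma^2/k$ of independent data, and leaves $m>3$ open. In fact $\vp\ge1$ for every $m$ and every design. Let $G_i=\sum_{j\in J(i)}(k\omega_j/k_j)\ind\{\overline F_j(X_{i,j})\le k_j/n_j\}$. Then $k^{-1}\sum_i\E G_i=1$ and $k^{-1}\sum_i\PP(G_i\ne0)\le1$. By the Cauchy--Schwarz inequality, $k^{-1}\sum_i\E G_i^2\ge1$, and the left side tends to $\boldsymbol\omega^\top\mathbf V\boldsymbol\omega$. For equal sample sizes, Theorems~\ref{th:minimax} and~\ref{th:szego} extend this bound to all estimators. For unequal sizes it does not extend, as the last example below shows.
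\end{Rmk}

\subsection{Size of the gain}

\paragraph{An explicit model.} In Theorem~\ref{th:szego}(iii), take the $W_j$ independent and uniform on $[0,2]$, so that $\phi(\xi)=2/(9/4+\xi^2)$. Since $\int\log(\xi^2+a^2)\,dQ=2\log(a+1/2)$ for $a>0$,
\[
\vp=\frac{2m+1}3,\qquad v^*=\frac{(1+\sqrt{8m+1})^2}{16}.
\]
For $m=10$ these values are $7$ and $6.25$.

\paragraph{Many samples.} The Gumbel copula with parameter $1/\alpha>1$ corresponds to $W_j=\mathsf e_j^{-\alpha}/\Gamma(1-\alpha)$, with independent standard exponential $\mathsf e_j$. Here $\phi(\xi)=|\Gamma(1-\alpha/2+i\alpha\xi)|^2/\Gamma(1-\alpha)\in(0,1]$. Stirling's formula gives $\log\phi(\xi)\sim-\pi\alpha|\xi|$, so $\int\log\phi\,dQ=-\infty$. By monotone convergence, as $m\to\infty$,
\[
\vp/m\to2-2^\alpha>0,\qquad v^*/m\to0 .
\]
Recall that $k=mk_1$. Adding samples cannot bring the asymptotic variance of pooled Hill estimators below $(2-2^\alpha)\gamma^2/k_1$, whereas the efficient variance becomes an arbitrarily small multiple of $\gamma^2/k_1$. The ratio $\vp/v^*$ also diverges in the exchangeable H\"usler--Reiss model, where $\phi(\xi)=\exp\{-\sigma^2(1/4+\xi^2)\}$.

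\paragraph{Two samples of unequal length.} Let $m=2$, $W_1=W_2=1$, $k_1=k_2$ and $n_1/n_2\to p\in(0,1)$, in the design of DPS. Then
\begin{equation}\label{eq:ex}
\vp=1+p,\qquad v^*=\frac{2(2-p)}{(2-p)^2+(1-p)\log^2p}.
\end{equation}
For $p=0.1$ these values are $1.1$ and about $0.45$, and $v^*\to0$ as $p\to0$. Each $v(f)$ is continuous in $L$, so $v^*$ is upper semicontinuous. The gain therefore persists for all sufficiently strong tail dependence.

\appendix
\section{Proofs}

\subsection{The limiting measure}

Put $Z_{\max}=\max_jZ_j$. By \eqref{eq:mu}, $M$ has density $L(\boldsymbol\tau)e^{-t}$ under $\mu$. Given $t_j=t>0$, the law of $M-t_j$ does not depend on $t$, and
\begin{equation}\label{eq:hom}
\E_\mu[e^{\theta(M-t_j)}\mid t_j=t]=\tau_j^{-1}\E[Z_j(Z_{\max}/Z_j)^\theta;\,Z_j>0]<\infty\qquad(|\theta|\le1).
\end{equation}

\begin{Lem}\label{lem:toep}
For $r,r'\ge0$, $\int\ell_r^+(t_j)\ell_{r'}^+(t_l)\,d\mu=\int z^{r-r'}\Phi_{jl}\,dQ$. For $r=r'$, this equals $R_{jl}(\tau_j,\tau_l)$.
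\end{Lem}

\begin{proof}
Let $\varphi_r(x)=\ell_r^+(x)e^{-x/2}$. By \eqref{eq:mu}, the left side is
\[
\E\Big[\sqrt{Z_jZ_l}\int\varphi_r(u+\log Z_j)\,\varphi_{r'}(u+\log Z_l)\,du\Big].
\]
The binomial formula gives $\int\varphi_r(x)e^{-i\xi x}dx=z^r/(1/2+i\xi)$. Apply Plancherel's identity and Fubini's theorem. For the last claim, take $r=r'=0$.
\end{proof}

Write $\boldsymbol t_J^+=(\max(t_j,0))_{j\in J}$. Let $H_J\subset L^2(\mu)$ be the closed subspace of functions of $\boldsymbol t_J^+$ that vanish when $\boldsymbol t_J^+=0$.

\begin{Lem}\label{lem:L2}
The infimum defining $v^*$ is unchanged if one allows all $f_J\in H_J$ and $h_j\in L^2(e^{-t}dt)$ that satisfy the limiting form of \eqref{eq:adm} $\mu$-almost everywhere.
\end{Lem}

\begin{proof}
Polynomials are dense in $L^2$ of a finite measure with an exponential moment. Apply this on each set where a given nonempty subset of the $t_j$, $j\in J$, is positive and the others are not. By inclusion--exclusion, the functions $\psi$ with $B\subset J$ span a dense subspace of $H_J$.

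Now approximate each $f_J$ with $J\ne J_0$ in this span, and truncate the Laguerre series of each $h_j$. Truncation preserves the constraints on the $h_j$. Define $f_{J_0}$ by the first identity in \eqref{eq:adm}, which is possible as $\pi_{J_0}>0$. The resulting arrays lie in $\mathcal A$ and converge in $L^2(\mu)$.
\end{proof}

\subsection{A uniform linearization}

Define, also for the unobserved coordinates,
\[
T_{i,j}=\log\frac{k_j}{n_j\overline F_j(X_{i,j})},\qquad
\Delta_j(t)=\frac1\gamma\log\frac{U_j(e^tn_j/k_j)}{U_j(n_j/k_j)}-t,\qquad w=k^{-1/2}\log k .
\]
For $t\ge-w$ we have $\PP(T_{i,j}>t)=(k/N)\tau_{j,n}e^{-t}$. Let $d_j$ be the $(k_j+1)$th largest observed $T_{i,j}$. It is a transformed uniform order statistic, and $d_j=O_\PP(k^{-1/2})$.

Under $(\mathcal C_2)$, the uniform second-order inequality \citep[Theorem~B.2.18]{hf} gives, uniformly in $t\ge-1$,
\begin{equation}\label{eq:so}
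\gamma\Delta_j(t)=A_j(n_j/k_j)\Big\{\frac{e^{\rho_jt}-1}{\rho_j}+o(1)e^{t/20}\Big\}.
\end{equation}
If $\rho_j<0$, it also gives $\Delta_j=O(|A_j(n_j/k_j)|)$ uniformly on $[-1,\infty)$. Together with Potter's bounds, \eqref{eq:so} shows that for large $n$,
\begin{equation}\label{eq:Delta}
|\Delta_j(t)|\le\min(1+|t|,\ a_ne^{t/20})\quad\text{for }t\ge-w,\qquad a_n=O(k^{-1/2}),
\end{equation}
where $a_n$ is a multiple of $\max_j|A_j(n_j/k_j)|$. Moreover $\wt\gamma-\gamma=O_\PP(k^{-1/2})$ \citep[Theorem~3.2.5]{hf}. Put
\begin{gather*}
S_n(f)=k^{-1/2}\sum_i\{f_{J(i)}(\boldsymbol T_i)-\E f_{J(i)}(\boldsymbol T_i)\},\qquad v_n(f)=k^{-1}\sum_i\E f_{J(i)}(\boldsymbol T_i)^2,\\
b_n(f)=\sum_j\tau_{j,n}\int_0^\infty h_j'(u)\{\Delta_j(u+d_j)-\Delta_j(d_j)\}e^{-u}du .
\end{gather*}
Below, $C$ is a constant and $K$ is a factor bounded by $C^q$. Both may change from line to line. When $q=o(\log k)$, we have $K=k^{o(1)}$.

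\begin{Lem}\label{lem:lin}
Let the law of $\boldsymbol X$ possibly depend on $n$, with $\gamma$ tending to a positive limit. Assume $(\mathcal D)$, \eqref{eq:Delta}, $\wt\gamma-\gamma=O_\PP(k^{-1/2})$ and $1\le q=o(\log k)$. Then, uniformly in $f\in\mathcal A_{n,q}$,
\begin{equation}\label{eq:lin}
\sqrt k(\wh\gamma(f)-\gamma)=\wt\gamma\{S_n(f)+\sqrt k\,b_n(f)\}+|f|\,O_\PP(k^{-1/9}).
\end{equation}
Uniformly in all arrays of degree $q$, $|\wh v(f)-v_n(f)|\le|f|^2O_\PP(k^{-1/9})$.
\end{Lem}

\begin{proof}
\emph{Step 1: envelopes.} For $\vartheta=(\eta,\boldsymbol x,\boldsymbol x')\in[-w,w]^{2m+1}$ and each basis function $\psi$, set
\[
\psi^\vartheta(\boldsymbol t)=\prod_{j\in B}\ell_{r_j}(y_j)\ind\{t_j>x_j\},\qquad y_j=(1+\eta)(t_j+\Delta_j(t_j)-x_j').
\]
Let $\wh\vartheta$ be given by $\eta=\gamma/\wt\gamma-1$, $x_j=d_j$ and $x_j'=d_j+\Delta_j(d_j)$. With probability tending to one, $\wh\vartheta$ lies in the box and $\psi(\wh{\boldsymbol T}_i)=\psi^{\wh\vartheta}(\boldsymbol T_i)$ whenever $B\subset J(i)$.

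Take $c_0=1/(60m)$. Since $|y|^i/i!\le c_0^{-i}e^{c_0|y|}$, the polynomial $\ell_r$ and all its derivatives are bounded by $(1+1/c_0)^re^{c_0|y|}$. By \eqref{eq:Delta}, for $t_j\ge-w$ we have $|y_j|\le3\max(t_j,0)+2$ and $|y_j-t_j|\le Cwe^{t_j/20}$. Put $\Xi=e^{M/10}\ind\{M\ge-w\}$. It follows that
\[
|\psi|,\ |\psi^\vartheta|\le K\Xi,\qquad|\psi^\vartheta-\psi|\le D:=K\Xi\Big(w+\sum_j\ind\{|t_j|\le w\}\Big).
\]
The exponential margins give $(N/k)\E\,\Xi^4=O(1)$ and $(N/k)\PP(|T_{1,j}|\le w)=O(w)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:env}
(N/k)\,\E[D^2+\Xi D]\le Kw^{1/2}.
\end{equation}

\emph{Step 2: fluctuations.} Each $\psi^\vartheta$ is the product of an orthant indicator and an element of a fixed vector space of dimension at most $(q+1)^m$. Hence $\{\psi^\vartheta-\psi\}$ is a VC-subgraph class of index $O((q+1)^m)$. For a class of index $V$ and envelope $D$, the expected supremum of the absolute centered sums over $N_J$ independent copies is at most $C(VN_J\E D^2)^{1/2}$ \citep[Theorems~2.6.7 and~2.14.1]{vw}. After division by $\sqrt k$, \eqref{eq:env} bounds this by $Kw^{1/4}=k^{-1/8+o(1)}$. There are at most $K$ pairs $(J,\psi)$, so
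\[
k^{-1/2}\sum_if_{J(i)}(\wh{\boldsymbol T}_i)=S_n(f)+\sqrt k\,\overline f(\wh\vartheta)+|f|O_\PP(k^{-1/9}),\qquad
\overline f(\vartheta)=\frac1k\sum_i\E f^\vartheta_{J(i)}(\boldsymbol T_i).
\]

\emph{Step 3: the mean.} By the first identity in \eqref{eq:adm}, $\overline f$ involves only the margins:
\[
\overline f(\wh\vartheta)=\sum_j\tau_{j,n}e^{-d_j}\int_0^\infty h_j\big((1+\eta)\{u+\Delta_j(u+d_j)-\Delta_j(d_j)\}\big)e^{-u}du .
\]
Expand $h_j$ around $u$. By Step~1, the second-order terms contribute $O(K|f|w^2)$. The term of order zero is $\langle h_j,1\rangle=0$. Integration by parts gives $\int uh_j'(u)e^{-u}du=\langle h_j,\ell_1\rangle$. Since $e^{-d_j}=1+O(w)$, the normalization in \eqref{eq:adm} yields
\[
\overline f(\wh\vartheta)=\eta+b_n(f)+O(K|f|w^2).
\]
As $\wt\gamma(1+\eta)=\gamma$, this proves \eqref{eq:lin}.

\emph{Step 4: second moments.} Replacing $\wh{\boldsymbol T}_i$ by $\boldsymbol T_i$ changes an entry of the matrix of $\wh v$ by at most $Kk^{-1}\sum_i(\Xi D)(\boldsymbol T_i)$. This has mean at most $Kw^{1/2}$. The resulting entry has variance at most $K/k$, and its mean is the corresponding entry for $v_n$. Summing over the at most $K$ entries proves the last claim.
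\end{proof}

We record two further facts. First, for $\boldsymbol t\in[0,\infty]^m$,
\[
(N/k)\PP(T_{1,j}>t_j\text{ for some }j)=L_{N/k}\big((\tau_{j,n}e^{-t_j})_j\big)\to L\big((\tau_je^{-t_j})_j\big),
\]
because $L_s$ is $1$-Lipschitz in each coordinate. So $N/k$ times the law of $\boldsymbol T_1^+$, off the origin, converges weakly to the law of $\boldsymbol t^+$ under $\mu$, with the same limiting mass for each pattern of positive coordinates. The envelope $\Xi$ gives uniform integrability. Hence
\begin{equation}\label{eq:vn}
v_n(f)\to v(f)\quad\text{for every fixed array }f .
\end{equation}
For additive arrays this argument involves only pairs, so $\mathcal J(\boldsymbol R)$ suffices. The dependence condition is used nowhere else in the limit theorems.

Second, $(\E f_J)^2\le C(k/N)\E f_J^2$, because $f_J(\boldsymbol T_1)\ne0$ with probability $O(k/N)$. So $\mathrm{Var}\,S_n(f)=v_n(f)\{1+O(k/N)\}$. The fourth moments of the summands of $S_n(f)$ add up to at most $K|f|^4/k$. By Lyapunov's theorem, for deterministic $f_n$ of degree $o(\log k)$ with $|f_n|=k^{o(1)}$,
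\begin{equation}\label{eq:clt}
v_n(f_n)\to\sigma^2\in[0,\infty)\quad\Longrightarrow\quad S_n(f_n)\stackrel d\longrightarrow\mathcal N(0,\sigma^2).
\end{equation}

\subsection{Proofs of the results of Section~\ref{sec:est}}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
The constraints \eqref{eq:adm} converge to constraints of full row rank, because $\pi_{J_0}>0$ and they restrict distinct coefficients of $f_{J_0}$. By Lemma~\ref{lem:lin} and \eqref{eq:vn}, the coefficients of the criterion \eqref{eq:fhat} converge in probability to those of a strictly convex quadratic function. Thus $\wh f\to f_{q,\delta}$ and $\wh v(\wh f)\to v(f_{q,\delta})$ in probability.

The linear form $S_n$ has tight coefficients. So $S_n(\wh f)=S_n(f_{q,\delta})+o_\PP(1)$, and \eqref{eq:clt} applies. For $r\ge1$, the Laplace transform of $\ell_r$ gives
\[
\int_0^\infty\ell_r'(u)\frac{e^{\rho u}-1}\rho\,e^{-u}du=\frac{\rho^{r-1}}{(1-\rho)^r}.
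\]
With \eqref{eq:so}, this shows that $\sqrt k\,b_n(\wh f)\to\beta(f_{q,\delta})/\gamma$ in probability. The limit law now follows from \eqref{eq:lin}.

For every $f\in\mathcal A_q$,
\[
\mathcal E_\iota(f_{q,\delta})+\gamma^2\delta|f_{q,\delta}-f^{\boldsymbol\omega}|^2\le\mathcal E_\iota(f)+\gamma^2\delta|f-f^{\boldsymbol\omega}|^2 .
\]
This proves (iii). Taking $f=f^{\boldsymbol\omega}$ proves the inequality in (i), and equality forces $f_{q,\delta}=f^{\boldsymbol\omega}$. The penalty has zero gradient there, so $f^{\boldsymbol\omega}$ then minimizes the convex function $\mathcal E_\iota$ over $\mathcal A_q$.

For (ii), put $x_j=\omega_j/\kappa_j$ and add $s\sum_jx_j\ell_2^+(t_j)$ to $f^{\boldsymbol\omega}_{J_0}$. The array stays admissible. For $d\ge0$ we have $\langle\ell_2,\ell_1(\cdot+d)\rangle=0$ and $\langle\ell_2(\cdot+d),\ell_1\rangle=d$. Hence \eqref{eq:mu} gives
\[
\int\ell_2^+(t_j)\ell_1^+(t_l)\,d\mu=\E[Z_l\log(Z_j/Z_l);\ Z_j>Z_l>0].
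\]
The derivative of $v$ at $s=0$ is therefore $2\pi_{J_0}\Omega$. If it is nonzero, (i) is strict. Finally, suppose that the weights are positive and $\Omega=0$. Then $Z_j=Z_l$ almost surely on $\{Z_jZ_l>0\}$, so $\E\min(xZ_j,yZ_l)$ is a multiple of $\min(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grow}]
Write $q=q_n$ and $f^0=f^{\wh{\boldsymbol\omega}}$, which is deterministic here. Let $f_n$ minimize $v_n(f)+|f-f^0|^2/q$ over $\mathcal A_{n,q}$, and put $v_n^*=v_n(f_n)$. Comparison with $f^0$ gives $|f_n|=O(\sqrt q)$. Any $f\in\mathcal A$ is a limit of admissible arrays of the same degree, by the full rank of the constraints. Comparison with these, and \eqref{eq:vn}, give $\limsup v_n^*\le v(f)$. Hence $\limsup v_n^*\le v^*$.

Let $\wh{\mathbf G}$ and $\mathbf G_n$ be the matrices of $\wh v$ and $v_n$, and let $e=\wh f-f_n$. Subtracting the two first-order conditions in the direction $e$ gives
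\[
e^\top\wh{\mathbf G}e+|e|^2/q=-e^\top(\wh{\mathbf G}-\mathbf G_n)f_n .
\]
By Lemma~\ref{lem:lin}, $|e|\le q|f_n|O_\PP(k^{-1/9})=O_\PP(k^{-1/10})$. The coefficient vector of $S_n$ is $O_\PP(K)$ and $\|\mathbf G_n\|\le K$. So $S_n(e)\to0$ and $\wh v(\wh f)-v_n^*\to0$ in probability.

By \eqref{eq:Delta}, $\sqrt k|b_n(\wh f)|\le K|\wh f|\sqrt k\,a_n=O_\PP(k^{-c+o(1)})$. Thus \eqref{eq:lin} reads $\sqrt k(\wh\gamma^*-\gamma)=\wt\gamma S_n(f_n)+o_\PP(1)$. Apply \eqref{eq:clt} along the subsequences on which $v_n^*$ converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:q}]
With $t_p=\log(k_j/(n_jp))$,
\[
\log\{\wh q_j/U_j(1/p)\}=(\wh\gamma-\gamma)t_p+\gamma\{d_j+\Delta_j(d_j)-\Delta_j(t_p)\}.
\]
The last term is $O_\PP(k^{-1/2})$ because $\rho_j<0$. Since $t_p\to\infty$ and $t_p=o(\sqrt k)$, exponentiation gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}

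\emph{Upper bound.} It suffices to consider laws $P_n\in\mathcal P_n(\varepsilon_n)$ with $\varepsilon_n\to0$, along a subsequence. By (a), $\Delta_j=0$ on $[-w,\infty)$. On the event $d_j\ge-w$, the estimator $\wh\gamma_j$ equals $\gamma(P_n)$ times a mean of $k_j$ independent standard exponential variables. So the hypotheses of Lemma~\ref{lem:lin} hold with $a_n=0$. Condition (b) gives \eqref{eq:vn}. The proof of Theorem~\ref{th:grow} therefore applies, and the limit superior of the risk is at most $\E\Psi(\gamma_0\sqrt{v^*}\mathsf N)$. Equality will follow from the lower bound.

\medskip
For the lower bound we need a family of laws with exactly Pareto tails and a nearly least favourable score. We obtain it by adding a little mass on the coordinate axes, where each margin can be adjusted separately.

\medskip
\emph{Step 1: a least favourable score.} Fix $\epsilon>0$ with $\epsilon\sum_j\tau_j<\varepsilon$. Let $S_j=\{\boldsymbol t\in S:t_l=-\infty\text{ for }l\ne j\}$. Let $\nu$ be $\mu$ plus the measure with density $\epsilon\tau_je^{-t_j}$ on each $S_j$. Then $\nu$ is again of the form \eqref{eq:mu}, for a vector $\boldsymbol Z'$ with means $\tau_j'=(1+\epsilon)\tau_j$ and with
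\[
L'(\boldsymbol x)=\frac{L(\boldsymbol x)+\epsilon\sum_jx_j}{1+\epsilon}.
\]
On $S_j$, $\nu$ has density $s_j\tau_j'e^{-t_j}$ for a constant $s_j\ge\epsilon/(1+\epsilon)$.

We now work in $L^2(\nu)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Define $H_J$ as before but for $\nu$, and let $\Pi_J$ be the orthogonal projection onto it. On $H_{J_0}$, the self-adjoint operator $\mathcal I=\sum_J\pi_J\Pi_J$ satisfies $\pi_{J_0}\le\mathcal I\le1$.

Let $\mathcal H$ be the space of functions $h=\sum_jh_j(t_j)\ind\{t_j>0\}$ with $h_j\in L^2(e^{-t}dt)$ and $\langle h_j,1\rangle=0$. The mass on the axes gives $\|h\|^2\ge\epsilon\sum_j\tau_j\langle h_j,h_j\rangle$. So $\mathcal H$ is closed, and $\Lambda(h)=\sum_j\tau_j'\langle h_j,\ell_1\rangle$ is a nonzero continuous linear form on it.

By Riesz's theorem there is $h^\circ\in\mathcal H$ with $(h,\mathcal I^{-1}h^\circ)=\Lambda(h)$ for all $h\in\mathcal H$. Put $g=\mathcal I^{-1}h^\circ$. Testing against each $h_j$ separately shows that, for some constants $c_j$,
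\begin{equation}\label{eq:score}
\E_\nu[g\mid t_j=t]=t+c_j\qquad\text{for almost all }t>0 .
\end{equation}
Let $I=\sum_J\pi_J\|\Pi_Jg\|^2=(g,h^\circ)=\Lambda(h^\circ)>0$. The array $f_J=(1+\epsilon)\Pi_Jg/I$ satisfies $\sum_J\pi_Jf_J=(1+\epsilon)h^\circ/I$. Since $\mu\le\nu$, it meets the conditions of Lemma~\ref{lem:L2} for $\mu$, and
\begin{equation}\label{eq:info}
v^*\le\sum_J\pi_J\|f_J\|^2=(1+\epsilon)^2/I .
\end{equation}

\emph{Step 2: a path with exponential margins.} Given $\zeta>0$, choose a bounded function $\wt g$ that vanishes for $M$ larger than some $b$ and satisfies $\|g-M-\wt g\|\le\zeta$. Put $\wt g_j(t)=\E_\nu[\wt g\mid t_j=t]$. This is bounded and vanishes for $t>b$. Let $m_j(\theta)$ be the quantity \eqref{eq:hom} for $\nu$. It is smooth near $0$, with $m_j(0)=1$. Define
\begin{align*}
e_{j,\theta}(t)&=\{1+\theta c_j-m_j(\theta)\}e^{\theta t}-\theta\wt g_j(t),\\
\frac{d\nu_\theta}{d\nu}&=e^{\theta M}+\theta\wt g+\sum_js_j^{-1}e_{j,\theta}(t_j)\ind_{S_j}.
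\end{align*}
This density equals $e^{\theta M}\{1+O(\theta)\}$ uniformly on $S$, so it is positive for small $|\theta|$. For $t>0$, the $j$th margin of $\nu_\theta$ has density
\begin{equation}\label{eq:marg}
\tau_j'e^{-t}\{e^{\theta t}m_j(\theta)+\theta\wt g_j(t)+e_{j,\theta}(t)\}=\tau_j'(1+\theta c_j)e^{-(1-\theta)t}.
\end{equation}
Since $M$ is exponential, $d\nu_\theta/d\nu=1+\theta G+o(\theta)$ in $L^2(\nu)$, where
\[
G=M+\wt g+\sum_js_j^{-1}\{c_j-m_j'(0)-\wt g_j(t_j)\}\ind_{S_j}.
\]
By \eqref{eq:score}, the expression in braces is $\E_\nu[g-M-\wt g\mid t_j]$. Therefore $\|G-g\|\le\zeta\{1+(\sum_js_j^{-1})^{1/2}\}$, and $I_G:=\sum_J\pi_J\|\Pi_JG\|^2\to I$ as $\zeta\to0$.

\medskip
\emph{Step 3: the alternatives.} Draw $\boldsymbol t$ from the sub-probability measure $(k/N)\nu_\theta$, giving the remaining mass to $(-\infty,\ldots,-\infty)$. Put $X_j=e^{\gamma_0t_j}$ if $t_j>0$. Otherwise let $X_j$ be an independent uniform variable on $(0,1)$. Call the resulting law $P_{n,\theta}$, and take $\theta=a/\sqrt k$ with $a\in\mathbb R$ fixed.

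By \eqref{eq:marg}, $X_j$ is exactly Pareto above $1$, with index $\gamma_0/(1-\theta)$. Also $\PP(X_j>1)\sim(1+\epsilon)k_j/n_j$. So (a) holds for large $n$.

For (b), let $s\ge N/k$ and $x_j\le\tau_j$. The event $\overline F_j(X_j)\le x_j/s$ is $\{t_j\ge y_j\}$, where $y_j>0$ solves
\[
(k/N)\,\tau_j'(1+\theta c_j)(1-\theta)^{-1}e^{-(1-\theta)y_j}=x_j/s .
\]
Use $d\nu_\theta/d\nu=e^{\theta M}\{1+O(\theta)\}$ and integrate over $u$ in \eqref{eq:mu}. Uniformly in $s$ and $\boldsymbol x$, this gives
\[
L_s(\boldsymbol x)=\{1+O(\theta)\}\,\E\max_j\big[(x_j/\tau_j')\,Z_j'\,(Z'_{\max}/Z'_j)^\theta\big],
\]
where terms with $Z_j'=0$ are zero. By dominated convergence, the right side tends to $L'(\boldsymbol x)$ uniformly as $\theta\to0$. Moreover $|L'-L|\le\epsilon\sum_j\tau_j<\varepsilon$ on $\prod_j[0,\tau_j]$.

On $\{M>b\}$, the density $d\nu_\theta/d\nu$ is $e^{\theta M}$ times a function invariant under diagonal shifts. So $L_s(\boldsymbol x)$ is constant in $s$ once all the $y_j$ exceed $b$, and it has a limit. Thus $P_{n,a/\sqrt k}\in\mathcal P_n(\varepsilon)$ for large $n$.

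\medskip
\emph{Step 4: local asymptotic normality.} A row with pattern $J$ reveals $\boldsymbol t_J^+$ and uniform noise. On $\{\boldsymbol t_J^+\ne0\}$, its likelihood ratio with respect to $P_{n,0}$ is $1+\Pi_J(d\nu_\theta/d\nu-1)$. On the complement, the ratio is a constant $1+O(\theta k/N)$. Hence the likelihood ratio of row $i$ is
\[
1+ak^{-1/2}\{\Pi_{J(i)}G(\boldsymbol t_i)-\E\,\Pi_{J(i)}G(\boldsymbol t_i)\}+\varrho_i,\qquad\E\varrho_i=0,\quad\sum_i\E\varrho_i^2=o(1),
\]
where $\Pi_JG$ is extended by zero off $S$ and expectations are under $P_{n,0}$.

The variances of the middle terms add up to $a^2I_G+o(1)$. They satisfy Lindeberg's condition, because each $\Pi_JG$ is a fixed element of $L^2(\nu)$. Expanding the logarithm, the log-likelihood ratio of the data is
\[
a\,\mathsf S_n-a^2I_G/2+o_\PP(1),\qquad\mathsf S_n\stackrel d\longrightarrow\mathcal N(0,I_G),
\]
with $\mathsf S_n$ not depending on $a$. Also $\sqrt k\{\gamma(P_{n,a/\sqrt k})-\gamma_0\}\to\gamma_0a$.

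Under these two properties, the H\'ajek--Le Cam minimax theorem \citep[Theorem~3.11.5]{vw} states the following. For any sequence of estimators, the supremum over finite sets of values of $a$ of the limit inferior of the maximal risk is at least $\E\Psi(\gamma_0I_G^{-1/2}\mathsf N)$. By Step~3, the same bound holds for the maximal risk over $\mathcal P_n(\varepsilon)$. Let $\zeta\to0$, use \eqref{eq:info}, and let $\epsilon\to0$. \qed

\subsection{Proofs of Theorem~\ref{th:szego} and of \eqref{eq:ex}}

\begin{proof}[Proof of Theorem~\ref{th:szego}]
(i) By \eqref{eq:hom}, $\E_\mu[M-1\mid t_j=t]$ differs from $\ell_1(t)$ by a constant. So every $f\in\mathcal A$ satisfies $\sum_J\pi_J\int(M-1)f_J\,d\mu=1$. The Cauchy--Schwarz inequality gives
\[
1\le v(f)\sum_J\pi_J\int_{\{\boldsymbol t_J^+\ne0\}}(M-1)^2d\mu\le v(f)L(\boldsymbol\tau).
\]
Under tail independence, the sum in the middle is $\sum_j\kappa_j=1$, and $v(f^{\boldsymbol\kappa})=1$.

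(ii) If $\pi_{J_0}=1$, then $\boldsymbol\tau=\boldsymbol\kappa$ and \eqref{eq:adm} forces $f_{J_0}=\sum_j\sum_{r\ge1}a_{r,j}\ell_r^+(t_j)$ with $\boldsymbol\kappa^\top\boldsymbol a_1=1$. By Lemma~\ref{lem:toep}, $v(f)=\mathrm{Var}(\sum_{r\ge1}\boldsymbol a_r^\top\boldsymbol Y_r)$. Pooled Hill estimators have $\boldsymbol a_r=0$ for $r\ge2$. Minimizing over $\boldsymbol a_2,\boldsymbol a_3,\ldots$ instead gives $\boldsymbol a_1^\top\boldsymbol\Sigma\boldsymbol a_1$. The bound $v^*\ge1$ follows from (i), since $L(\boldsymbol\kappa)\le1$.

(iii) The form $v$ is convex and invariant under permutations of the samples. So we may take $a_{r,j}=a_r$, with $a_1=1$. Then
\[
v(f)=\int\Big|\sum_{r\ge1}a_rz^{r-1}\Big|^2\{1+(m-1)\phi\}\,dQ .
\]
The weight in braces is nonnegative and even in $\xi$. The constant polynomial gives $\vp$. Szeg\H{o}'s theorem \citep[Chapter~3]{gs} states that, for an integrable weight $\varphi\ge0$ on the circle, the infimum of $\int|p|^2\varphi$ over polynomials with $p(0)=1$ is $\exp\int\log\varphi$. Since the weight is even, real coefficients suffice.
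\end{proof}

\begin{proof}[Proof of \eqref{eq:ex}]
Here $\pi_{\{1,2\}}=p$, $\pi_{\{2\}}=1-p$, $\tau_1=1/(2p)$ and $\tau_2=1/2$. The matrix $\mathbf V$ has diagonal entries $2$ and off-diagonal entries $2p$, so $\vp=1+p$.

Under $\mu$, $t_2=t_1+\log p$. Hence every $f\in\mathcal A$ satisfies $\sum_J\pi_J\int(t_1-c)f_J\,d\mu=1$ for all real $c$. With $\mathsf e$ standard exponential, the Cauchy--Schwarz inequality gives
\[
\frac1{v(f)}\le I(c):=\frac12\E(\mathsf e-c)^2+\frac{1-p}2\E(\mathsf e-\log p-c)^2 .
\]
Let $c$ minimize $I$. The array $f_J=(t_1-c)\ind\{\boldsymbol t_J^+\ne0\}/I(c)$, for $J=\{1,2\}$ and $J=\{2\}$, meets the conditions of Lemma~\ref{lem:L2} with $h_2=0$. The centering of $h_1$ is the equation $I'(c)=0$. This array gives equality, so
\[
\frac1{v^*}=\min_cI(c)=\frac{2-p}2+\frac{(1-p)\log^2p}{2(2-p)} .\qedhere
\]
\end{proof}

\end{document}
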